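\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}

\title[Eigenvalues of products of random matrices]{Eigenvalues and singular values of products of random matrices: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S_n$ be a product of $n$ i.i.d.\ invertible real or complex $d\times d$ matrices, with singular values $\sigma_p(n)$ and eigenvalues $\lambda_p(n)$ listed by decreasing modulus. A theorem of Reddy says that, under an exponential moment and the usual irreducibility and contraction hypotheses, almost surely
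\[
\lim_{n\to\infty}\frac1{n^r}\log\frac{|\lambda_p(n)|}{\sigma_p(n)}=0
\]
for all $r>0$ and $1\le p\le d$. We give a short proof, which bounds the logarithm by $O(\log n)$. The product is cut into two short end blocks and a middle block whose law plays no role. The end blocks are nearly of rank one, and an identity for rank one matrices then expresses the trace through norms. Neither the invariant measure nor the dynamics on projective space enters the argument.
\end{abstract}

\maketitle

\section{Introduction}

The singular values of a product $S_n$ of i.i.d.\ random matrices grow at rates given by the Lyapunov exponents (see \cite{FK}, \cite{BL}). That the moduli of the eigenvalues should do the same was suggested in \cite{GSO}, and was checked for Ginibre matrices in \cite{ABK} and for isotropic matrices in \cite{Reddy1}. For strongly irreducible products with an exponential moment, the law of large numbers for the spectral radius goes back to Guivarc'h \cite{Gui}. Reddy \cite{Reddy} showed that for strongly irreducible and contracting products the logarithms of eigenvalues and singular values differ by $o(n^r)$ for every $r>0$. His proof estimates the trace by following the singular vectors of $S_n$. It quotes two quantitative theorems, namely Le Page's contraction estimate \cite{LP} and Guivarc'h's H\"older regularity of the invariant measure \cite{Gui}.

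Reddy's theorem, with $O(\log n)$ in place of $o(n^r)$, also follows from a tail estimate of Benoist and Quint \cite[Lemma 14.13]{BQ}; see \cite[Section 3]{CDMP} for the repair of a small gap in its proof. That proof has four steps. It starts from large deviations for norms, and deduces from them estimates on attracting points and repelling hyperplanes in projective space. It then compares these objects for $S_n$ and for several subproducts. Finally, a fixed point lemma \cite[Lemma 14.14]{BQ} produces a large eigenvalue. Aoun \cite{Aoun} and Aoun and Sert \cite{AS} use the same geometric scheme under weaker hypotheses, and P\'eneau \cite{Pen} obtains results under optimal moment assumptions by a pivoting construction.

In this note we keep only the first of the four steps, which we prove by a Chernoff bound. The other three are replaced by the observation that if $A$ and $B$ have rank one and norm one, then for every matrix $M$
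\begin{equation}\label{identity}
|\Tr(AMB)|=\|AMB\|\,\|BA\|.
\end{equation}
We take for $A$ and $B$ the two end blocks of $S_n$, each of length about $\log n$. The right side of \eqref{identity} involves only norms of products of independent matrices, and these are easy to bound from below. What we offer is this proof; the statements are known. The use of the trace comes from \cite{Reddy}, and short end blocks appear in both \cite{Reddy} and \cite{BQ}. Replacing a block by its rank one part is the idea behind the avalanche principle of Goldstein and Schlag \cite{GS}.

Section \ref{sec:facts} fixes the notation and records the two classical theorems that we quote. Both are used in the earlier proofs, both hold under a first moment, and neither gives a rate or concerns eigenvalues. Section \ref{sec:proofs} contains two lemmas, followed by the theorem for the top eigenvalue and its extension to all eigenvalues.

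\section{Definitions and Facts}\label{sec:facts}

Let $\K$ be $\R$ or $\C$, and let $d\ge2$, since there is nothing to prove for $d=1$. We use the Euclidean norm on $\K^d$ and the associated operator norm. A $d\times d$ matrix $g$ has singular values $\sigma_1(g)\ge\dots\ge\sigma_d(g)$ and eigenvalues $\lambda_1(g),\dots,\lambda_d(g)$, listed by decreasing modulus. Thus
\begin{equation}\label{trace}
|\Tr g|\le d\,|\lambda_1(g)|\le d\,\|g\|.
\end{equation}
The exterior powers $g\mapsto\wedge^pg$ are multiplicative and satisfy
\begin{equation}\label{wedge}
\|\wedge^pg\|=\sigma_1(g)\cdots\sigma_p(g),\qquad
|\lambda_1(\wedge^pg)|=|\lambda_1(g)\cdots\lambda_p(g)|.
\end{equation}
For invertible $g$ put $\ell(g)=\max(\log^+\|g\|,\log^+\|g^{-1}\|)$, which equals $\max_i|\log\sigma_i(g)|$. Then $\ell(hg)\le\ell(h)+\ell(g)$, $\ell(g^*)=\ell(g)$ and $\ell(\wedge^pg)\le p\,\ell(g)$.

Throughout, $Y_1,Y_2,\dots$ are independent elements of $GL_d(\K)$ with law $\mu$, and $S_n=Y_n\cdots Y_1$. We abbreviate $\sigma_p(S_n)$ to $\sigma_p(n)$ and $\lambda_p(S_n)$ to $\lambda_p(n)$.

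\begin{definition}
When $\E\,\ell(Y_1)<\infty$, the \textbf{Lyapunov exponents} of $\mu$ are the real numbers $\gamma_1,\dots,\gamma_d$ determined by
\[
\gamma_1+\dots+\gamma_p=\lim_{n\to\infty}\frac1n\E\log\|\wedge^pS_n\|,\qquad 1\le p\le d.
\]
The limits exist by subadditivity.
\end{definition}

\begin{definition}
Write $T_\mu$ for the closed subsemigroup of $GL_d(\K)$ generated by the support of $\mu$. A set $T$ of invertible matrices is \textbf{strongly irreducible} if no finite union of nonzero proper subspaces is preserved by all its elements. It is \textbf{contracting} if the closure of $\{g/\|g\|:g\in T\}$ contains a matrix of rank one. It is \textbf{$p$-strongly irreducible}, or \textbf{$p$-contracting}, if $\{\wedge^pg:g\in T\}$ has the corresponding property.
\end{definition}

Let $\mu^*$ be the law of $Y_1^*$. Passing to orthogonal complements shows that $T_{\mu^*}$ is strongly irreducible whenever $T_\mu$ is (see Lemma 3.3, Chapter III, \cite{BL}).

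\begin{fact}[Furstenberg]\label{fact:F}
If $\E\,\ell(Y_1)<\infty$ and $T_\mu$ is strongly irreducible, then $\frac1n\E\log\|S_nx\|\to\gamma_1$ uniformly over unit vectors $x$.
\end{fact}

\begin{fact}[Guivarc'h and Raugi \cite{GR}]\label{fact:GR}
If $\E\,\ell(Y_1)<\infty$ and $T_\mu$ is strongly irreducible and contracting, then $\gamma_1>\gamma_2$.
\end{fact}

For $\K=\R$ these are Corollary 3.4(iii) and Theorem 6.1 in Chapter III of \cite{BL}. They are proved over any local field, and so over $\C$, in Chapters 4 and 10 of \cite{BQ}, where contracting semigroups are called proximal.

\section{Lemmas and Theorems}\label{sec:proofs}

The first lemma is identity \eqref{identity} with an error term.

\begin{lemma}\label{lem:trace}
If $A,M,B$ are $d\times d$ matrices of norm one, then
\[
|\Tr(AMB)|\ge\|AMB\|\,\|BA\|-(d+2)\bigl(\sigma_2(A)+\sigma_2(B)\bigr).
\]
\end{lemma}

\begin{proof}
Let $A_0=uv^*$ and $B_0=xy^*$, with $u,v,x,y$ unit vectors, be the leading terms in singular value decompositions of $A$ and $B$. Then $A_0MB_0=(v^*Mx)\,uy^*$ and $B_0A_0=(y^*u)\,xv^*$, so
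\[
|\Tr(A_0MB_0)|=|v^*Mx|\,|y^*u|=\|A_0MB_0\|\,\|B_0A_0\|.
\]
Put $\delta=\sigma_2(A)+\sigma_2(B)=\|A-A_0\|+\|B-B_0\|$. All the matrices involved have norm at most one, so $\|AMB-A_0MB_0\|\le\delta$ and $\|BA-B_0A_0\|\le\delta$. Hence replacing $A_0,B_0$ by $A,B$ changes the trace by at most $d\delta$, and the product of the two norms by at most $2\delta$.
\end{proof}

The second lemma is a standard large deviation bound. Its proof is the small exponent argument of Le Page \cite{LP} (compare Proposition 2.3, Chapter V, \cite{BL}), which we give in full.

\begin{lemma}\label{lem:LD}
Suppose that $T_\mu$ is strongly irreducible and that $\E e^{\tau\ell(Y_1)}<\infty$ for some $\tau>0$. For every $\eps>0$ there are $C,c>0$ such that, for all $k\ge1$ and all nonzero $d\times d$ matrices $M$, each of the following fails with probability at most $Ce^{-ck}$:
\begin{enumerate}
\item[(i)] $\|S_kM\|\ge e^{-\eps k}\|S_k\|\,\|M\|$,
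\item[(ii)] $\|MS_k\|\ge e^{-\eps k}\|M\|\,\|S_k\|$,
\item[(iii)] $\sigma_2(S_k)\le e^{(\gamma_2-\gamma_1+\eps)k}\|S_k\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $p\in\{1,2\}$, put $\theta=\gamma_p-\gamma_1+\eps$, and define
\[
F(g,M)=\log\|\wedge^pg\|-p\log\frac{\|gM\|}{\|M\|},\qquad Z_k(M)=F(S_k,M)-\theta k.
\]
The inequality $Z_k(M)\le0$ is (i) when $p=1$, and is (iii) when $p=2$ and $M=I$. So we must bound $\P(Z_k(M)>0)$.

The image of the unit ball under $M/\|M\|$ contains a unit vector $x$, and then $\|gx\|\le\|gM\|/\|M\|\le\|g\|$ for all $g$. This shows that $|F(g,M)|\le4\ell(g)$. With Fact \ref{fact:F}, it also shows that $\frac1k\E Z_k(M)\to-\eps$ uniformly in $M$. Choose $N$ such that $\E Z_N(M)\le-1$ for all $M$. We have $|Z_N(M)|\le L:=4\ell(S_N)+|\theta|N$, where $\E e^{\tau L/4}<\infty$. Since $e^t\le1+t+t^2e^{|t|}$,
\[
\E e^{sZ_N(M)}\le1-s+s^2\,\E\bigl(L^2e^{\tau L/8}\bigr)\qquad\text{for }0<s\le\tau/8.
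\]
Fix such an $s$ for which the right side is less than one. The numbers $m_k=\sup_M\E e^{sZ_k(M)}$ are then finite, and $m_N<1$. Submultiplicativity of the norm gives
\[
F(hg,M)\le F(h,gM)+F(g,M).
\]
Taking $g=S_k$ and $h=Y_{k+j}\cdots Y_{k+1}$, and conditioning on $S_k$, we get $m_{j+k}\le m_jm_k$. Therefore $m_k$ decays exponentially, and $\P(Z_k(M)>0)\le m_k$ by Markov's inequality.

Finally, $\|MS_k\|=\|S_k^*M^*\|$ and $S_k^*$ has the law of $Y_k^*\cdots Y_1^*$, so (ii) follows from (i) applied to $\mu^*$.
\end{proof}

We can now compare the top eigenvalue with the norm.

\begin{theorem}\label{thm:top}
Suppose that $T_\mu$ is strongly irreducible and contracting, and that $\E e^{\tau\ell(Y_1)}<\infty$ for some $\tau>0$. There is a constant $K$ such that, almost surely, for all large $n$,
\[
0\le\log\frac{\sigma_1(n)}{|\lambda_1(n)|}\le K\log n.
\]
In particular, almost surely $n^{-r}\log\bigl(|\lambda_1(n)|/\sigma_1(n)\bigr)\to0$ for every $r>0$.
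\end{theorem}

\begin{proof}
The lower bound holds for every invertible matrix. For the upper bound, let $\eps=(\gamma_1-\gamma_2)/5$, which is positive by Fact \ref{fact:GR}, and take $C,c$ from Lemma \ref{lem:LD}. Set $k=\lceil 2c^{-1}\log n\rceil$, with $n$ so large that $2k<n$ and $e^{\eps k}\ge3d+4$. Let $A$, $M$, $B$ be the three independent matrices
\[
Y_n\cdots Y_{n-k+1},\qquad Y_{n-k}\cdots Y_{k+1},\qquad Y_k\cdots Y_1,
\]
each divided by its norm. Then $S_n$ is a positive multiple of $AMB$, and $A$ and $B$ are both distributed as $S_k/\|S_k\|$. Consider the five inequalities
\begin{gather*}
\|MB\|\ge e^{-\eps k},\qquad\|AMB\|\ge e^{-\eps k}\|MB\|,\qquad\|BA\|\ge e^{-\eps k},\\
\sigma_2(A)\le e^{-4\eps k},\qquad\sigma_2(B)\le e^{-4\eps k}.
\end{gather*}
By Lemma \ref{lem:LD}, each fails with probability at most $Ce^{-ck}\le Cn^{-2}$. Indeed, the first is (ii) conditionally on $M$, the second is (i) conditionally on $MB$, the third is (i) conditionally on $A$, and the last two are (iii). When all five hold, Lemma \ref{lem:trace} gives
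\begin{equation}\label{main}
|\Tr(AMB)|\ge e^{-3\eps k}-(2d+4)e^{-4\eps k}\ge d\,e^{-4\eps k}.
\end{equation}
By \eqref{trace} and $\|AMB\|\le1$, this implies
\[
\frac{|\lambda_1(n)|}{\sigma_1(n)}=\frac{|\lambda_1(AMB)|}{\|AMB\|}\ge e^{-4\eps k}.
\]
As $\sum_n5Cn^{-2}<\infty$, the Borel--Cantelli lemma shows that almost surely this holds for all large $n$. We may therefore take $K=9\eps/c$.
\end{proof}

The other eigenvalues are reached through exterior powers, as in \cite{Reddy}.

\begin{theorem}\label{thm:all}
Suppose that $T_\mu$ is $p$-strongly irreducible and $p$-contracting for all $1\le p\le d-1$, and that $\E e^{\tau\ell(Y_1)}<\infty$ for some $\tau>0$. Then almost surely $\log\bigl(|\lambda_p(n)|/\sigma_p(n)\bigr)=O(\log n)$ for all $1\le p\le d$. In particular, almost surely,
\[
\lim_{n\to\infty}\frac1{n^r}\log\frac{|\lambda_p(n)|}{\sigma_p(n)}=0
\qquad\text{for all $r>0$ and $1\le p\le d$.}
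\]
\end{theorem}

\begin{proof}
Put $D_0(n)=0$ and
\[
D_p(n)=\log\frac{\sigma_1(n)\cdots\sigma_p(n)}{|\lambda_1(n)\cdots\lambda_p(n)|}.
\]
We have $D_d(n)=0$, since numerator and denominator both equal $|\det S_n|$. Let $1\le p\le d-1$. The closed semigroup generated by the support of the law of $\wedge^pY_1$ contains $\{\wedge^pg:g\in T_\mu\}$, so it is strongly irreducible and contracting. Also $\E e^{(\tau/p)\ell(\wedge^pY_1)}<\infty$. Theorem \ref{thm:top} thus applies to the matrices $\wedge^pY_i$, and by \eqref{wedge} it gives $D_p(n)=O(\log n)$ almost surely. To conclude, note that $\log\bigl(|\lambda_p(n)|/\sigma_p(n)\bigr)=D_{p-1}(n)-D_p(n)$.
\end{proof}

\begin{remark}
With $r=1/2$, Theorem \ref{thm:all} transfers any limit law of $n^{-1/2}(\log\sigma_p(n)-n\gamma_p)$ to $n^{-1/2}(\log|\lambda_p(n)|-n\gamma_p)$. Its hypotheses are those of \cite{Reddy}, so it covers the examples verified there, such as matrices with i.i.d.\ real entries having some finite moment and a bounded density whose support contains an interval.
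\end{remark}

\begin{remark}
The regularity theorem quoted in \cite{Reddy} is a by-product of the proof. The derivation of \eqref{main} works for any $k$ with $e^{\eps k}\ge3d+4$ and any $M$ of norm one that is independent of $(A,B)$. Take $M=xy^*$ with $x,y$ unit vectors. Then $\Tr(AMB)=y^*BAx$, and $BA$ is a multiple of a matrix distributed as $S_{2k}$. As $\|BAx\|\le1$, we obtain
\[
\P\bigl(|y^*S_{2k}x|<e^{-4\eps k}\|S_{2k}x\|\bigr)\le5Ce^{-ck}.
\]
Integrating in $x$ against a $\mu$-invariant measure $\nu$ on projective space shows that the $e^{-4\eps k}$-neighbourhood of any hyperplane has $\nu$-measure at most $5Ce^{-ck}$. This is Guivarc'h's H\"older regularity.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ABK} G. Akemann, Z. Burda and M. Kieburg, \emph{Universal distribution of Lyapunov exponents for products of Ginibre matrices}, J. Phys. A \textbf{47} (2014), 395202.

\bibitem{Aoun} R. Aoun, \emph{The central limit theorem for eigenvalues}, arXiv:1902.09202.

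\bibitem{AS} R. Aoun and C. Sert, \emph{Law of large numbers for the spectral radius of random matrix products}, Amer. J. Math. \textbf{143} (2021), 995--1010.

\bibitem{BQ} Y. Benoist and J.-F. Quint, \emph{Random walks on reductive groups}, Ergeb. Math. Grenzgeb. (3), vol. 62, Springer, 2016.

\bibitem{BL} P. Bougerol and J. Lacroix, \emph{Products of random matrices with applications to Schr\"odinger operators}, Part A, Birkh\"auser, 1985.

\bibitem{CDMP} C. Cuny, J. Dedecker, F. Merlev\`ede and M. Peligrad, \emph{Berry--Esseen type bounds for the matrix coefficients and the spectral radius of the left random walk on $GL_d(\R)$}, arXiv:2110.10937.

\bibitem{FK} H. Furstenberg and H. Kesten, \emph{Products of random matrices}, Ann. Math. Statist. \textbf{31} (1960), 457--469.

\bibitem{GSO} I. Goldhirsch, P.-L. Sulem and S. A. Orszag, \emph{Stability and Lyapunov stability of dynamical systems: a differential approach and a numerical method}, Phys. D \textbf{27} (1987), 311--337.

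\bibitem{GS} M. Goldstein and W. Schlag, \emph{H\"older continuity of the integrated density of states for quasi-periodic Schr\"odinger equations and averages of shifts of subharmonic functions}, Ann. of Math. (2) \textbf{154} (2001), 155--203.

\bibitem{Gui} Y. Guivarc'h, \emph{Produits de matrices al\'eatoires et applications aux propri\'et\'es g\'eom\'etriques des sous-groupes du groupe lin\'eaire}, Ergodic Theory Dynam. Systems \textbf{10} (1990), 483--512.

\bibitem{GR} Y. Guivarc'h and A. Raugi, \emph{Fronti\`ere de Furstenberg, propri\'et\'es de contraction et th\'eor\`emes de convergence}, Z. Wahrsch. Verw. Gebiete \textbf{69} (1985), 187--242.

\bibitem{LP} \'E. Le Page, \emph{Th\'eor\`emes limites pour les produits de matrices al\'eatoires}, Probability measures on groups, Lecture Notes in Math., vol. 928, Springer, 1982, 258--303.

\bibitem{Pen} A. P\'eneau, \emph{Limit theorems for a strongly irreducible product of independent random matrices under optimal moment assumptions}, arXiv:2402.05751.

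\bibitem{Reddy1} N. K. Reddy, \emph{Equality of Lyapunov and stability exponents for products of isotropic random matrices}, Int. Math. Res. Not. IMRN (2019), 606--624.

\bibitem{Reddy} N. K. Reddy, \emph{Lyapunov exponents and eigenvalues of products of random matrices}, arXiv preprint, June 2016.

\end{thebibliography}

\end{document}
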